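\documentclass{article}

\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\OBDD}{\mathcal{OBDD}}
\newcommand{\FBDD}{\mathcal{FBDD}}
\newcommand{\DEC}{\mathcal{DEC}}
\newcommand{\SDD}{\mathcal{SDD}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Compressed SDDs are Almost Maximally Separated\\ from OBDDs and from SDDs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bova \cite{Bova16} found boolean functions of $n$ variables whose compressed
sentential decision diagrams (SDDs) have size $O(n^3)$ and whose ordered binary
decision diagrams (OBDDs) have size $2^{\Omega(n)}$.

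We improve this separation to $O(n)$ versus $2^{(1-\eps)n}$, for every fixed
$\eps>0$. The lower bound extends to decision-DNNFs, and the SDDs have fanin $4$,
which refutes a conjecture of Bova. We also prove that the result fails with
$o(1)$ in place of $\eps$, and with $3$ in place of $4$. Finally, we construct
functions with SDDs of polynomial size whose compressed SDDs have size at least
$2^{(1-\eps)n}$ over every variable tree. This settles the relative succinctness
of compressed and general SDDs.
\end{abstract}

\section{Introduction}

In \emph{knowledge compilation} a boolean function is translated once into a
language in which later queries are cheap. Languages are compared by the
operations they support and by the space they need \cite{DM02}. \emph{Ordered
binary decision diagrams (OBDDs)} support many operations but are often large
\cite{Bryant86}. \emph{Sentential decision diagrams (SDDs)}, due to Darwiche
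\cite{Darwiche11}, replace the variable ordering of an OBDD by a variable tree,
and its binary tests by decisions
\begin{equation}\label{eq:decision}
\bigvee_{i=1}^m P_i\wedge S_i
\end{equation}
among mutually exclusive cases $P_1,\ldots,P_m$. The number $m$ is the
\emph{fanin} of the decision. An SDD is \emph{compressed} if no two cases of a
decision have equivalent outcomes $S_i$. Compression yields canonical forms,
and for this reason compilers enforce it \cite{VD15}. OBDDs, compressed SDDs, and
SDDs thus form a chain of three languages, and we ask:
\begin{quote}
\textit{How large are the two gaps in this chain?}
\end{quote}

The first gap is known to be exponential. Improving on a quasipolynomial bound of
Razgon \cite{Razgon14}, Bova \cite{Bova16} gave functions with compressed SDD size
$O(n^3)$ and OBDD size $2^{\Omega(n)}$. Bollig and Buttkus \cite{BB19} then used
storage access functions to separate SDDs exponentially from free binary decision
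diagrams (FBDDs), and hence from decision-DNNFs. One storage access function, the
weighted sum function of Savick\'y and \v{Z}\'ak \cite{SZ00}, has FBDD size as large as
$2^{n-o(n)}$. These constructions use SDDs of superlinear size and unbounded
fanin. Bova conjectured that unbounded fanin is necessary, in the strong sense
that OBDDs simulate SDDs of bounded fanin in quasipolynomial size
\cite{Bova16,BS17}. A simulation of this kind was recently proved for the related
tree decision diagrams \cite{CCMMV26,BMR26}.

Less is known about the second gap. Van den Broeck and Darwiche \cite{VD15} showed
that compression can cause an exponential blowup if the variable tree is held
fixed, but their function has a small OBDD under another ordering. To our
knowledge, no superpolynomial separation was known when the tree may be chosen
freely. The problem is raised in \cite[Section~4]{Bova16}.

\paragraph{Contribution.} We show that both gaps are almost as large as the
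trivial upper bound $O(2^n)$ allows. Fix $\eps>0$.

Our main result is that \emph{there are functions of $n$ variables with compressed
SDDs of size $O(n)$ and fanin $4$ whose OBDDs, FBDDs, and decision-DNNFs have size
at least $2^{(1-\eps)n}$} (Theorem~\ref{th:main}). The lower bound is thus
exponential in the size of the SDD itself, and the bounded fanin conjecture is
false. The statement is optimal in two further respects. An SDD of size $\gamma n$
always has an OBDD of size $O(2^{(1-1/(20\gamma))n})$
(Proposition~\ref{prop:linear}), and an SDD of polynomial size and fanin $3$
always has an OBDD of size $2^{O(n^{0.62})}$ (Proposition~\ref{prop:three}). Any
superlinear size suffices to raise the lower bound to $2^{n-o(n)}$
(Corollary~\ref{cor:threshold}).

Our second result is that \emph{there are functions of $n$ variables with SDDs of
polynomial size whose compressed SDDs have size at least $2^{(1-\eps)n}$, whatever
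the variable tree} (Theorem~\ref{th:compression}). It follows that conditioning a
single variable can increase the compressed SDD size superpolynomially, even if
the tree is changed afterwards (Corollary~\ref{cor:conditioning}).

As in the earlier separations, our functions compute an address from the input and
return the addressed bit. We take from \cite{VD15,Bova16} the idea of using the
address and the addressed bit as the cases of a decision, and of making outcomes
distinct by fresh variables. Addressing by the first nonzero position appears in
\cite{XCD12,VD15}. The use of subset sums modulo a prime number to keep many addresses
reachable is from \cite{SZ00}. Counting subfunctions, and using linear codes to
make them numerous, are classical methods \cite{Wegener00}. We add three observations.
\begin{itemize}
\item The cases can be made exclusive although none of them inspects the block of
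variables it points to. Each case then costs a constant number of wires.
\item A decision with many cases can be replaced by a tree of compressed decisions
with four cases, provided that certain unions of addresses are easy to recognize.
\item If the models of a function lie in a suitable constant weight code, then
compression forces very many subfunctions to appear in the SDD, on the side of the
cases as well as on the side of the outcomes.
\end{itemize}

\paragraph{Organization.} Section~\ref{sect:back} fixes notation and recalls the
known separations. Section~\ref{sect:main} separates compressed SDDs from OBDDs
and proves optimality. Section~\ref{sect:comp} separates SDDs from compressed
SDDs. Section~\ref{sect:disc} treats conditioning and lists open questions.

\section{Background}\label{sect:back}

We write $[n]=\{1,\ldots,n\}$ and take logarithms in base $2$. The binary entropy
function is denoted by $\eta$; recall that
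$\sum_{i\le\delta n}\binom ni\le 2^{\eta(\delta)n}$ for $0<\delta\le 1/2$. We
identify an assignment $\alpha$ with a $0/1$ vector and with the set of variables
it maps to $1$, so that $|\alpha|$ is its \emph{weight}. The subfunction of $f$
given by a partial assignment $\alpha$ is $f|_\alpha$. The \emph{size} of a
circuit is its number of wires, and $\mathcal{L}(f)$ is the least size of a
circuit for $f$ in the class $\mathcal{L}$.

\paragraph{SDDs.} We follow the conventions of \cite{Bova16}. A \emph{variable
tree}, or \emph{vtree}, is a rooted ordered full binary tree $T$ whose leaves are
distinct variables. For a node $v$, the subtree rooted at $v$ is $T_v$ and the
children of $v$ are $v_l$ and $v_r$. A vtree used for a function of the variables
$X$ contains $X$, and may contain other variables, which the circuit does not read.
We write $X_v$ for the set of variables of $X$ in $T_v$.

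An \emph{SDD respecting $T$} is a constant, a literal on a variable of $T$, or a
\emph{decision at} an internal node $v$ of $T$. The latter is a circuit of the form
(\ref{eq:decision}), with $m\ge2$, such that:
\begin{itemize}
\item the \emph{primes} $P_i$ are SDDs respecting $T_{v_l}$, and the \emph{subs}
$S_i$ are SDDs respecting $T_{v_r}$;
\item each prime is satisfiable, and each assignment satisfies exactly one prime.
\end{itemize}
Subcircuits may be shared. An SDD \emph{has fanin $d$} if $m\le d$ in all its
decisions, and is \emph{compressed} if in each decision the subs are pairwise
inequivalent. The classes of all SDDs and of all compressed SDDs, over arbitrary
vtrees, are $\SDD$ and $\SDD_c$.

The \emph{parts} of an SDD $C$ are $C$ itself and, recursively, the parts of its
primes and subs. A literal \emph{sits} at its leaf, and a decision \emph{sits} at
the lowest node at which it is a decision. We let $\G(C)$ consist of the two
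constant functions and the functions computed by the parts of $C$. If $C$ has size
$s$, then it has at most $s+1$ parts, and $|\G(C)|\le s+3$.

\paragraph{OBDDs and Decision-DNNFs.} A vtree is \emph{right-linear} if all left
children are leaves, and \emph{left-linear} if all right children are leaves. An
\emph{OBDD} is a compressed SDD whose vtree is right-linear. Using one binary
decision per subfunction gives the following standard bound \cite{Wegener00}.

\begin{fact}\label{fact:obdd}
Order the $n$ variables of $f$, and let $N_i$ be the number of subfunctions
obtained by assigning the first $i$ of them. Then $f$ has an OBDD of size at most
$6\sum_{i=0}^{n}N_i$ under this ordering.
\end{fact}

A \emph{decision-DNNF} is built from constants and literals by \emph{tests}
$(\neg x\wedge C_0)\vee(x\wedge C_1)$, where $x$ occurs in neither $C_0$ nor
$C_1$, and by \emph{conjunctions} $C_0\wedge C_1$, where $C_0$ and $C_1$ share no
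variable. It is an \emph{FBDD} if only tests are used. With $\DEC$ denoting the
class of decision-DNNFs, we have
\[
\OBDD\subseteq\SDD_c\subseteq\SDD
\qquad\text{and}\qquad
\OBDD\subseteq\FBDD\subseteq\DEC .
\]
Conditioning does not increase the size of a decision-DNNF.

\paragraph{Subset Sums.} We need a theorem of Dias da Silva and Hamidoune \cite{DH94}.

\begin{theorem}[Dias da Silva and Hamidoune]\label{th:dh}
Let $p$ be a prime number, $A\subseteq\mathbb{Z}_p$, and $1\le h\le|A|$. The sums of the
$h$-element subsets of $A$ take at least $\min\{p,\,h|A|-h^2+1\}$ values.
\end{theorem}

In particular, they take all values if $|A|\ge2h$ and $h^2\ge p$.

\paragraph{Exponential Separation.} The results that we strengthen are
\cite[Theorem~4]{Bova16} and its counterpart for FBDDs \cite{BB19}. Our proofs do not
depend on them.

\begin{theorem}[Bova; Bollig and Buttkus]\label{th:known}
For infinitely many $n$, some function of $n$ variables has $\SDD_c$ size $O(n^3)$
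and $\OBDD$ size $2^{\Omega(n)}$. There is also a family of functions with
polynomial $\SDD$ size and exponential $\FBDD$ size.
\end{theorem}

\section{Optimal Separation}\label{sect:main}

We first define a function $f_m$ that is hard for decision-DNNFs. We then add a
few variables to obtain a function $F_m$ with a small compressed SDD.

\paragraph{Routed Pointers.} Fix an integer $k\ge8$ and let $D=k^2(k+1)$. Choose
an integer $K$ and a prime number $p$ such that, with $h=\lceil\sqrt p\,\rceil$,
\begin{equation}\label{eq:param}
2KD<p\le4KD\qquad\text{and}\qquad K\ge k(2h+2).
\end{equation}
By Bertrand's postulate, this is possible for every large enough $K$. The numbers
$k,D,K,p,h$ are constants, while the parameter $m$ grows.

Let $X$ consist of the $N=Kmk$ variables $x_{i,g,b}$, where $0\le i<K$, $g\in[m]$,
and $b\in[k]$. The variables with a given $i$ form \emph{block} $i$, and those
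with given $i$ and $g$ form \emph{group} $g$ of that block. Under an assignment, a
group is \emph{even} or \emph{odd} according to its weight, and a block is
\emph{active} if it has an odd group. Positions within a block are addressed
through a standard disperser.

\begin{fact}\label{fact:disperser}
There are maps $\tau_0,\ldots,\tau_{D-1}\colon[m]\to[m]\times[k]$ such that, for
every $I\subseteq[m]$ with $|I|\ge m/k$, fewer than $m$ pairs lie outside
$\bigcup_\ell\tau_\ell(I)$.
\end{fact}
\begin{proof}
Choose the maps uniformly at random. The images of a given $I$ miss a given set of
$m$ pairs with probability at most $(1-1/k)^{Dm/k}\le e^{-(k+1)m}$. There are at
most $2^{(k+1)m}$ choices for the two sets.
\end{proof}

A \emph{route} is a set $c\subseteq\{0,\ldots,K-1\}$ of $h+1$ blocks such that
\begin{equation}\label{eq:route}
\sum_{i\in c}i\equiv2K\ell+j\pmod p
\end{equation}
for some $0\le\ell<D$ and some block $j\notin c$. Since $p>2KD$, the route
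determines $j=j(c)$ and $\ell=\ell(c)$. For a route $c$ and $g\in[m]$, let
$E_{c,g}$ be the function stating that:
\begin{itemize}
\item the set of active blocks is $c$ or $c\cup\{j(c)\}$;
\item the first odd group of block $\min c$ is group $g$.
\end{itemize}
Note that $E_{c,g}$ does not depend on block $j(c)$. Let $d_{c,g}$ be the variable
at position $\tau_{\ell(c)}(g)$ of block $j(c)$. The \emph{routed pointer} function is
\begin{equation}\label{eq:f}
f_m=\neg\bigvee_{c,g}\,(E_{c,g}\wedge d_{c,g}).
\end{equation}

\begin{fact}\label{fact:exclusive}
The functions $E_{c,g}$ are mutually exclusive.
\end{fact}
\begin{proof}
Suppose that $E_{c,g}$ holds. If $h+1$ blocks are active, they form $c$. Otherwise
the active blocks form $c\cup\{j(c)\}$, and their sum modulo $p$ is
$2(K\ell(c)+j(c))<p$. This number determines $j(c)$, and hence $c$. In both cases
the assignment determines $c$, and then also $g$.
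\end{proof}

\paragraph{Large Decision-DNNFs.} Let $Q$ be the set of assignments of $X$ under
which all groups are even. Then $|Q|=2^{N-N/k}$, and every member of $Q$ is a
model of $f_m$. For $z\in Q$ and $U\subseteq X$, let $f_{z,U}$ be the function of
$U$ obtained from $f_m$ by assigning $X\setminus U$ as in $z$. We show that
$f_{z,U}$ reveals most of $z$.

\begin{proposition}\label{prop:reveal}
Let $|U|\ge2N/k$ and let $\psi$ be a function of $U$. At most $2^{|U|+N/k}$
members $z$ of $Q$ satisfy $f_{z,U}=\psi$.
\end{proposition}
\begin{proof}
Call a block \emph{rich} if it has at least $m$ variables in $U$. The other blocks
contain at most $Km=N/k$ variables of $U$. Hence there are at least
$(N/k)/(mk)=K/k\ge2h+2$ rich blocks.

Fix a block $j$. Let $i$ be the least rich block other than $j$, and let $I$ be
the set of groups of block $i$ that meet $U$, so $|I|\ge m/k$. Let $0\le\ell<D$
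and $g\in I$. At least $2h$ rich blocks differ from $i$ and $j$, and they are all
greater than $i$. By Theorem~\ref{th:dh}, some $h$ of them form together with $i$
a route $c$ such that $\min c=i$, $j(c)=j$, and $\ell(c)=\ell$.

Choose $\Delta\subseteq U$ consisting of one variable from each block of $c$,
where the variable from block $i$ lies in group $g$. For every $z\in Q$, flipping
the variables in $\Delta$ produces a model of $E_{c,g}$ and leaves block $j$
unchanged. By Fact~\ref{fact:exclusive},
\[
f_m(z\oplus\Delta)=\neg z(d_{c,g}).
\]
The left side is determined by $f_{z,U}$ and the restriction of $z$ to $U$. These
data therefore determine $z$ at all positions $\bigcup_\ell\tau_\ell(I)$ of block
$j$. By Fact~\ref{fact:disperser}, they determine $z$ outside a set of fewer than
$Km=N/k$ variables, and this set depends only on $U$.
\end{proof}

\begin{lemma}\label{lemma:dec}
$\DEC(f_m)+1\ge2^{(1-6/k-\eta(4/k))N}$.
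\end{lemma}
\begin{proof}
Let $C$ be a decision-DNNF of size $s$ for $f_m$, and let $z\in Q$. We maintain a
subcircuit $C'$ and a set $U$ such that $C'$ mentions only variables in $U$ and
computes $f_{z,U}$. In particular, $z$ satisfies $C'$. Initially $C'=C$ and $U=X$.
While $|U|\ge4N/k$, we proceed as follows.
\begin{itemize}
\item If $C'$ tests $x$, move to the branch chosen by $z$ and remove $x$ from $U$.
\item If $C'=C_0\wedge C_1$, split $U$ into two sets $U_0$ and $U_1$ containing
the variables of $C_0$ and $C_1$ respectively. Keep a larger set and the
corresponding conjunct. The invariant is preserved because $z$ satisfies the other
conjunct.
\item If $C'$ is a constant or a literal, remove from $U$ a variable that $C'$ does
not mention.
\end{itemize}
Each move keeps at least half of $U$, so the process ends with
$2N/k\le|U|<4N/k$. There are at most $(s+1)2^{\eta(4/k)N}$ possible final pairs
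$(C',U)$. By Proposition~\ref{prop:reveal}, each arises from at most $2^{5N/k}$ of
the $2^{N-N/k}$ members of $Q$.
\end{proof}

\paragraph{Small Compressed SDDs.} We build one shared circuit in \emph{steps}.
Initially, the constants and literals are available. A step at a vtree node $v$
takes at most four available primes respecting $T_{v_l}$, which must be exclusive and
exhaustive, and as many pairwise inequivalent available subs respecting $T_{v_r}$.
It makes available both $\bigvee_iP_i\wedge S_i$ and its negation
$\bigvee_iP_i\wedge\neg S_i$. Unsatisfiable primes are dropped. If only one prime
is left, the result is its sub and nothing is built. A step adds at most $24$
wires, and every available function is computed by a compressed SDD of fanin $4$.

Let $T_0$ be the following vtree for $X$. Each group is a right-linear vtree. The
groups $1,\ldots,m$ of a block are joined, in this order, as the leaves of a left-linear
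tree. The blocks $0,\ldots,K-1$ are joined as the leaves of a right-linear tree.

We also arrange the pairs $(c,g)$ as the leaves of a full binary tree $R$. For each
route $c$, take a left-linear tree with leaves $(c,1),\ldots,(c,m)$, and then join
these trees in any way. The tree $R$ has $O(m)$ nodes and height at most $m+2^K$.
For a node $u$ of $R$, let $E_u$ be the disjunction of the $E_{c,g}$ over the
leaves below $u$.

\begin{proposition}\label{prop:base}
All functions $E_u$, $E_{c,g}\wedge d_{c,g}$, and $E_{c,g}\wedge\neg d_{c,g}$ can
be made available over $T_0$ in $O(m)$ steps in total.
\end{proposition}
\begin{proof}
The function $e_{i,g}$, stating that group $g$ of block $i$ is even, takes $k-1$
steps. Let $Z_{i,g}$ state that the first $g$ groups of block $i$ are even, and
let $O_{i,g}$ state that $g$ is its first odd group. Then $Z_{i,1}=e_{i,1}$ and
$O_{i,1}=\neg e_{i,1}$. For $g>1$, one step suffices for each of
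\[
Z_{i,g}=(Z_{i,g-1}\wedge e_{i,g})\vee(\neg Z_{i,g-1}\wedge\bot),\qquad
O_{i,g}=(Z_{i,g-1}\wedge\neg e_{i,g})\vee(\neg Z_{i,g-1}\wedge\bot).
\]

Now choose one available function $\psi_i$ within each block $i$. Any boolean
combination of $\psi_0,\ldots,\psi_{K-1}$ takes fewer than $2^K$ steps: branch on
the primes $\psi_0$ and $\neg\psi_0$, then on $\psi_1$ and $\neg\psi_1$, and so on,
omitting any decision whose two subs are equivalent.

Each of the $O(m)$ required functions is such a combination. If $u$ covers a union
of entire routes, use $\psi_i=Z_{i,m}$ for all $i$. If $u$ covers
$(c,1),\ldots,(c,g)$, use $Z_{\min c,g}$ instead in block $\min c$. For $E_{c,g}$,
use $O_{\min c,g}$ there. For the conjunctions of $E_{c,g}$ with $d_{c,g}$ or
$\neg d_{c,g}$, use in addition $\psi_{j(c)}=d_{c,g}$. This is possible because
$E_{c,g}$ does not depend on block $j(c)$.
\end{proof}

It remains to form the disjunction in (\ref{eq:f}). We do so along $R$, spending
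two fresh variables per level.

\begin{lemma}\label{lemma:merge}
There is a function $F_m$ of $X$ and of $2(m+2^K)$ further variables
$y_1,y_2,\ldots$ that has a compressed SDD of size $O(m)$ and fanin $4$, and that
becomes $f_m$ when all the $y_i$ are set to $0$.
\end{lemma}
\begin{proof}
Let $T_i$ be the vtree with left subtree $T_{i-1}$ and right child $y_i$. For each
node $u$ of $R$, of height $a$ say, we make available over $T_{2a}$ two functions
$A_u$ and $B_u$ such that:
\begin{itemize}
\item[(i)] $A_u\wedge B_u\equiv\bot$ and $A_u\vee B_u\equiv E_u$;
\item[(ii)] if all the $y_i$ are $0$, then $A_u$ is the disjunction of
$E_{c,g}\wedge d_{c,g}$ over the leaves below $u$.
\end{itemize}
At a leaf we take $E_{c,g}\wedge d_{c,g}$ and $E_{c,g}\wedge\neg d_{c,g}$, from
Proposition~\ref{prop:base}.

Let $u$ have height $a\ge1$. Index the functions of its children by $1$ and $2$,
and put $y=y_{2a-1}$ and $y'=y_{2a}$. By Fact~\ref{fact:exclusive}, the functions
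$E_1$, $E_2$, and $\neg E_u$ are exclusive and exhaustive. By (i), the following
are therefore steps at the root of $T_{2a-1}$:
\begin{align*}
A^+&=(A_2\wedge\neg y)\vee(B_2\wedge y)\vee(\neg E_2\wedge\bot),\\
A^-&=(A_2\wedge y)\vee(B_2\wedge\neg y)\vee(E_1\wedge\bot)\vee(\neg E_u\wedge\top).
\end{align*}
The functions $A^+$ and $A^-$ are exclusive, and their disjunction is $\neg E_1$.
Hence
\[
A_u=(A_1\wedge\neg y')\vee(B_1\wedge y')\vee(A^+\wedge\top)\vee(A^-\wedge\bot)
\]
is a step at the root of $T_{2a}$. Define $B_u$ by the same three steps with the
letters $A$ and $B$ exchanged.

Where $E_1$ holds, the pair $(A_u,B_u)$ equals $(A_1,B_1)$ if $y'=0$ and
$(B_1,A_1)$ if $y'=1$. Where $E_2$ holds, it equals $(A_2,B_2)$ if $y=0$ and
$(B_2,A_2)$ if $y=1$. Elsewhere both functions are false. This proves (i) and (ii).

We have used six steps per internal node of $R$. Let $F_m=\neg A_u$, where $u$ is
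the root of $R$.
\end{proof}

The two lemmas give the main result.

\begin{theorem}\label{th:main}
For every $\eps>0$ there is a constant $\gamma$ such that, for all large enough
$n$, some function $F$ of $n$ variables has a compressed SDD of size at most
$\gamma n$ and fanin $4$, while
\[
\OBDD(F)\ge\FBDD(F)\ge\DEC(F)\ge2^{(1-\eps)n}.
\]
\end{theorem}
\begin{proof}
We may assume $\eps<1$. Choose $k\ge8$ with $7/k+\eta(4/k)<\eps$. The function
$F_m$ has $(Kk+2)m+2^{K+1}$ variables. Take the largest $m$ for which this number
is at most $n$, and obtain $F$ by adding $O(1)$ unused variables. Then
$N\ge(1-1/k)n$ for large $n$. The upper bound is Lemma~\ref{lemma:merge}. Since
$f_m$ is a subfunction of $F$, the lower bound follows from Lemma~\ref{lemma:dec}.
\end{proof}

\paragraph{Optimality.} The next two propositions apply to all SDDs, compressed or
not. The first shows that the loss of $\eps n$ in the exponent is unavoidable at
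linear size.

\begin{proposition}\label{prop:linear}
If a function $f$ of $n$ variables has an SDD of size at most $\gamma n$, where
$\gamma\ge1$, then $\OBDD(f)=O(2^{(1-1/(20\gamma))n})$.
\end{proposition}
\begin{proof}
Let $C$ be the SDD, let $X$ be the variables of $f$, and let
$u=\lfloor n/(20\gamma)\rfloor$. We may assume $u\ge1$. Call a vtree node $v$
\emph{heavy} if $|X_v|\ge u$. We select disjoint \emph{pieces} of the vtree, each
containing between $u$ and $2u$ variables of $X$.

Let $\lambda$ be the number of heavy nodes without a heavy child. The subtree
rooted at each of them is a piece. The nodes with exactly one heavy child form
fewer than $2\lambda$ maximal paths, and from each such node hangs a subtree with
fewer than $u$ variables. Cut each path greedily into segments whose hanging
subtrees contain between $u$ and $2u$ variables in total, leaving a remainder with
fewer than $u$. Each segment, with its hanging subtrees, is also a piece. If there
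are $q\ge\lambda$ pieces in all, then $n\le2uq+2\lambda u\le4uq$.

For each part of $C$ other than a constant gate, charge the node where it sits
with one plus the number of its primes and subs. The total charge is at most
$4\gamma n$, so some piece $\Pi$ is charged at most $16\gamma u$. Let $U$ be the
set of variables of $X$ in $\Pi$, and assign $X\setminus U$.

A part sitting neither in $\Pi$ nor at an ancestor of its top node becomes
constant. The restrictions of the parts sitting in $\Pi$ are thus determined by
the constant values of those of their primes and subs that do not sit in $\Pi$. In a
decision sitting above $\Pi$, either all primes or all subs become constant. By
induction, $C$ becomes $\top$ or a disjunction of restricted parts sitting in
$\Pi$. Hence at most $2^{16\gamma u}+1$ subfunctions arise.

Order $X$ with $U$ last. Fact~\ref{fact:obdd} gives an OBDD of size
$O(2^{n-u}+2^{16\gamma u+2u})=O(2^{n-u})$.
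\end{proof}

The second shows that fanin $4$ is necessary. It orders the variables by the sizes
of subtrees, a device also used in \cite{BMR26}.

\begin{proposition}\label{prop:three}
If a function $f$ of $n$ variables has an SDD of size $s$ and fanin $3$, then
$\OBDD(f)\le(s+2)^{O(n^\theta)}$, where $\theta=\log_63<0.62$.
\end{proposition}
\begin{proof}
Let $\mathcal{H}_v$ consist of the constants, the functions of the parts sitting
in $T_v$, and their negations. Then $|\mathcal{H}_v|\le\mu=2s+4$. Let $w$ and $w'$
be the children of $v$, in either order, and let $\psi\in\mathcal{H}_v$. We have:
\begin{itemize}
\item[(a)] Assigning all of $X_w$ turns $\psi$ into a member of $\mathcal{H}_{w'}$.
\item[(b)] There are three members of $\mathcal{H}_w$ whose restrictions, under
any partial assignment of $X_w$, determine the restriction of $\psi$.
\end{itemize}
Both claims are immediate unless $\psi$ or its negation is a decision at $v$. In
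that case (b) is witnessed by the primes or by the subs. For (a), assigning the
left side selects a sub, and assigning the right side selects a disjunction of
primes. As there are at most three primes, this disjunction is a constant, a prime,
or the negation of a prime.

Order the variables recursively, putting first at each node a child with no more
variables than its sibling. We claim that for all $d\ge0$, all nodes $v$, and all
$r$-tuples from $\mathcal{H}_v$, the assignments of a given initial segment of
$X_v$ produce at most
\[
2^{|X_v|/2^d}\mu^{r(3^d-1)/2}
\]
tuples of subfunctions. This is trivial for $d=0$. For $d\ge1$, start at $v$ and
descend to the second child as long as the first child is entirely assigned. By (a),
at most $\mu^r$ tuples can occur at the node reached. If this node is a leaf, there
are at most $\mu^r$ final tuples. Otherwise the rest of the segment lies in its
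first child, which has at most $|X_v|/2$ variables. By (b) and the induction hypothesis for
$3r$-tuples, each tuple yields at most $2^{|X_v|/2^d}\mu^{3r(3^{d-1}-1)/2}$ final
tuples. Multiplying by $\mu^r$ proves the claim.

Apply the claim to $f$ at the root, with $r=1$ and $d=\lceil\log_6n\rceil$. Then
$n/2^d\le n^\theta$ and $3^d\le3n^\theta$, and Fact~\ref{fact:obdd} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $s(n)\ge n$. There is a sequence of functions of $n$ variables with $\SDD$ size
at most $s(n)$ and $\OBDD$ size $2^{n-o(n)}$ if and only if $s(n)/n\to\infty$. In
that case the SDDs can be taken compressed and of fanin $4$, and the lower bound
can be taken to hold for decision-DNNFs.
\end{corollary}
\begin{proof}
If $s(n)/n\to\infty$, apply Theorem~\ref{th:main} with $\eps$ tending to $0$ slowly
enough. Otherwise, apply Proposition~\ref{prop:linear} along a subsequence on
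which $s(n)/n$ is bounded.
\end{proof}

\section{Separation by Compression}\label{sect:comp}

We turn to the second gap. A lower bound for compressed SDDs over all vtrees must
use a property that general SDDs lack, and we begin by identifying one.

\paragraph{Forced Subfunctions.} In any decision, assigning the left variables
produces a sub. In a compressed decision, certain assignments of the right
variables produce a prime.

\begin{proposition}\label{prop:forced}
Let $C$ be a compressed SDD on variables $X$, let $v$ be an internal node of its vtree, and let
$\psi\in\G(C)$ depend only on $X_v$.
\begin{itemize}
\item[(i)] For every assignment $\alpha$ of $X_{v_l}$, we have $\psi|_\alpha\in\G(C)$.
\item[(ii)] Let $\beta$ be an assignment of $X_{v_r}$ such that, whenever
$\psi(\alpha,\beta)=1$, no other assignment of $X_{v_r}$ satisfies $\psi|_\alpha$.
Then $\psi|_\beta\in\G(C)$.
\end{itemize}
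\end{proposition}
\begin{proof}
If $\psi$ is independent of $X_{v_l}$ or of $X_{v_r}$, each of these subfunctions
is $\psi$ or a constant. Otherwise take a smallest part computing $\psi$. It is a
decision at $v$ or at a proper ancestor $w$ of $v$. If $v$ were in the right
subtree of $w$, every sub would compute $\psi$. If $v$ were in the left subtree,
every sub would be constant; by compression exactly one would be $\top$, and its
prime would compute $\psi$. Both cases contradict minimality, so the decision is
at $v$.

Now $\psi|_\alpha$ is a sub, which proves (i). In (ii), $\psi(\alpha,\beta)=1$
holds if and only if $\beta$ is the only model of $\psi|_\alpha$. By compression,
at most one sub has $\beta$ as its only model. Then $\psi|_\beta$ is the prime of
that sub, or $\bot$ if there is none.
\end{proof}

\paragraph{Coded Pointers.} We need a function for which (ii) applies to many
assignments of every small set of variables, while every larger set can address the
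whole input. Fix an integer $q\ge8$, let $n$ be large, and put
\[
L=\lceil\log n\rceil,\qquad t=8q^2L,\qquad r=t-4qL,\qquad\kappa=1/q+\eta(1/q).
\]
Let $X=\{x_1,\ldots,x_n\}$. Matrices are over $\F_2$, with columns indexed by $X$.
A partial assignment is padded with zeros when multiplied by a matrix. Given a
matrix $H$, the \emph{signature} of a partial assignment $\beta$ is the pair
$(|\beta|,H\beta)$.

\begin{fact}\label{fact:matrices}
For large $n$ there are $H\in\F_2^{r\times n}$, $M\in\F_2^{2t\times n}$, and
$\pi\colon\F_2^{2t}\to[n]$ such that:
\begin{description}
\item[(H1)] Any $b\le t$ columns of $H$ form a matrix of nullity at most $b/q$.
\item[(H2)] Every affine hyperplane of $\F_2^r$ contains fewer than $3n/4$ columns of $H$.
\item[(H3)] For every $U\subseteq X$ with $|U|=t$, there is a set $\mathcal{B}_U$
of assignments of $U$, all of the same signature, such that
$\{\pi(z+M\beta):\beta\in\mathcal{B}_U\}=[n]$ for all $z\in\F_2^{2t}$.
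\end{description}
\end{fact}
\begin{proof}
Choose $H$, $M$, and $\pi$ uniformly and independently. If $b$ vectors have nullity
at least $d$, then some $d$ of them lie in the span of the others. For random
vectors in $\F_2^a$, this has probability at most
\begin{equation}\label{eq:nullity}
2^{b}\,2^{-d(a-b+d)}.
\end{equation}
For (H1), take $a=r$ and $d=\lfloor b/q\rfloor+1$. Then
$r-b+d\ge r-(1-1/q)t=4qL$, so (\ref{eq:nullity}) is at most $2^bn^{-4b}$. The sum
over all nonempty sets of at most $t$ columns is $o(1)$. By Hoeffding's inequality,
(H2) fails with probability at most $2^{r+1}e^{-n/8}=o(1)$.

For (H3), take $a=2t$, $b=t$, and $d=2L$ in (\ref{eq:nullity}). Except with
probability $n^t2^t2^{-2Lt}=o(1)$, any $t$ columns of $M$ have nullity less than
$2L$. Fix $H$ and $M$ with these properties. Let $\mathcal{B}_U$ be a largest
class of assignments of $U$ with a common signature. Then
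$|\mathcal{B}_U|\ge2^{t-r}/(t+1)$, so its image under $M$ has at least
$2^{(4q-2)L}/(t+1)\ge n^2$ elements. The map $\pi$ misses a given value on a given
translate of this image with probability at most $(1-1/n)^{n^2}\le e^{-n}$. There
are at most $n^{t+1}2^{2t}=e^{o(n)}$ choices of $U$, translate, and value.
\end{proof}

The \emph{coded pointer} function $G_n$ is defined by
\begin{equation}\label{eq:G}
G_n(x)=1\quad\Longleftrightarrow\quad
|x|=\lfloor n/2\rfloor,\quad Hx=0,\quad\text{and}\quad x_{\pi(Mx)}=1 .
\end{equation}
The upper bound follows the proof of \cite[Theorem~3]{Bova16}.

\begin{lemma}\label{lemma:sdd}
$\SDD(G_n)=n^{O(q^2)}$.
\end{lemma}
\begin{proof}
Classify the assignments by the value of $(|x|,Hx,Mx,x_{\pi(Mx)})$. There are at
most $W=2(n+1)2^{3t}=n^{O(q^2)}$ nonempty classes, and $G_n$ is constant on each.
Within a class the index $\pi(Mx)$ is fixed. Membership in the class can therefore
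be tested by reading $x_1,\ldots,x_n$ while keeping three partial sums and one
bit, which gives an OBDD of size $O(nW)$.

Take a vtree whose left subtree is right-linear on $X$ and whose right child is an
unread variable. At its root, form the decision with these OBDDs as primes and the
values of $G_n$ as subs.\footnote{The unread variable can be avoided. Put $x_n$ on
the right, and classify the assignments of the other variables by the three
partial sums and by those of their bits that are addressed when $x_n=0$ or $x_n=1$.}
\end{proof}

\paragraph{Isolated Assignments.} An assignment of $B\subseteq X$ is
\emph{isolated} if no other assignment of $B$ has the same signature. The
complement of an isolated assignment is isolated. The two constant assignments are
isolated. So are the assignments of weight one, because the columns of $H$ are
distinct by (H1). Small sets have many more.

\begin{proposition}\label{prop:isolated}
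A set $B$ of $b\le t$ variables has at least $2^{(1-\kappa)b}$ isolated assignments.
\end{proposition}
\begin{proof}
We view assignments as subsets of $B$. Let $Z=\{z\subseteq B:Hz=0\}$, a space of
dimension $d\le b/q$. In each of its $2^{b-d}$ cosets choose a member $\beta$ of
least weight. Then $|\beta\cap z|\le|z|/2$ for all $z\in Z$.

The projection of $Z$ to the coordinates in $\beta$ has dimension at most $d$. So
there is $I\subseteq\beta$ with $|I|\le d$ such that every $z\in Z$ meeting
$\beta$ also meets $I$. Put $\beta'=\beta\setminus I$. For nonzero $z\in Z$, the
set $\beta'\cap z$ is empty or strictly smaller than $\beta\cap z$. In both cases
$|\beta'\cap z|<|z|/2$, that is, $|\beta'\oplus z|>|\beta'|$. Hence $\beta'$ is
isolated.

Each $\beta'$ arises from at most $\sum_{i\le d}\binom bi\le2^{\eta(1/q)b}$ of the
sets $\beta$, and the bound follows.
\end{proof}

\paragraph{SDDs vs Compressed SDDs.} Let $C$ be a compressed SDD for $G_n$, over
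any vtree. We descend from the root of the vtree and divide the variables left
behind into \emph{cells}. While the current node $v$ has $|X_v|\ge2t$:
\begin{itemize}
\item if $|X_{v_r}|\ge t$, move to $v_r$ and make each variable of $X_{v_l}$ a
singleton cell;
\item otherwise, move to $v_l$ and make $X_{v_r}$ one cell, unless it is empty.
\end{itemize}
The descent ends at a node whose set $V$ of variables satisfies $t\le|V|<2t$. The
cells partition $X\setminus V$, and each has fewer than $t$ variables. Call an
assignment of $X\setminus V$ \emph{admissible} if it is isolated on every cell.

\begin{proposition}\label{prop:admissible}
If $\alpha$ is admissible, then $G_n|_\alpha\in\G(C)$.
\end{proposition}
\begin{proof}
Start from $G_n\in\G(C)$ and follow the descent, assigning the variables left
behind according to $\alpha$. A move to the right stays in $\G(C)$ by
Proposition~\ref{prop:forced}(i). For a move to the left, note that all models of
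$G_n$ have the same signature. Two models that agree outside a cell therefore have
the same signature on that cell, and they are equal if one of them is isolated
there. So Proposition~\ref{prop:forced}(ii) applies.
\end{proof}

Many of these subfunctions are unsatisfiable, because $\alpha$ has the wrong
signature. The signature can be corrected using $o(n)$ variables.

\begin{proposition}\label{prop:count}
Let $w$ be an integer with $|w-n/2|\le t+1$, and let $\sigma\in\F_2^r$. At least
$2^{(1-\kappa)n-O(n^{2/3})}$ admissible assignments have signature $(w,\sigma)$.
\end{proposition}
\begin{proof}
We reserve three disjoint families of cells. The first consists of $2r$ cells,
each with one marked variable. The marked variables $a_1,b_1,\ldots,a_r,b_r$ are
chosen so that the column sums $H_{a_i}+H_{b_i}$ form a basis of $\F_2^r$. To
choose the $i$th pair, take $a_i$ in any unused cell. The cells still unused cover
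at least $n-2t-2rt\ge3n/4$ variables. By (H2), one of these variables has its
column outside the affine space
$H_{a_i}+\operatorname{span}\{H_{a_j}+H_{b_j}:j<i\}$, and we take it as $b_i$.

The second family consists of any $t$ further cells. The third consists of further
cells of total size $\rho$, where $n^{2/3}\le\rho<n^{2/3}+t$. The unreserved cells
cover $n'=n-\rho-O(t^2)$ variables.

Choose an isolated assignment uniformly and independently on each unreserved cell.
By Proposition~\ref{prop:isolated}, there are at least $2^{(1-\kappa)n'}$ outcomes.
Their weight has mean $n'/2$, by closure under complement, and variance at most
$nt/4$. By Chebyshev's inequality, at least three quarters of the outcomes have a
weight $w'$ within $\sqrt{nt}$ of $n'/2$. It suffices to extend each such outcome
to an admissible assignment of signature $(w,\sigma)$.

The first family will contribute weight $r$. The other two must contribute
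\[
w-r-w'=\rho/2+O(\sqrt{nt}),
\]
which lies between $0$ and $\rho$ for large $n$. Fill cells of the third family
with ones as long as this amount is not exceeded. The remaining deficit is less
than $t$; put a single one in that many cells of the second family. Finally, for
each $i$ set exactly one of $a_i$ and $b_i$ to $1$, and set all other reserved
variables to $0$. By the basis property, these last $r$ choices can be made so that
the product with $H$ is $\sigma$. Every reserved cell has received a constant
assignment or one of weight one, so the result is admissible.
\end{proof}

\begin{lemma}\label{lemma:csdd}
$\SDD_c(G_n)\ge2^{(1-\kappa)n-O(n^{2/3})}$.
\end{lemma}
\begin{proof}
With $C$ and $V$ as above, choose $U\subseteq V$ with $|U|=t$. Extend the members
of $\mathcal{B}_U$ by zeros to $V$, and let $(w_0,\sigma)$ be their signature.
Apply Proposition~\ref{prop:count} to $(\lfloor n/2\rfloor-w_0,\sigma)$. At least a
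$2^{-2t}$ fraction of the resulting assignments $\alpha$ share one value
$z=M\alpha$.

Let $\alpha$ and $\alpha'$ be two of these, differing on $x_i$. By (H3), some
$\beta\in\mathcal{B}_U$ has $\pi(z+M\beta)=i$. Both $(\alpha,\beta)$ and
$(\alpha',\beta)$ satisfy the first two conditions in (\ref{eq:G}), and both address
$x_i$. Hence $G_n|_\alpha(\beta)\ne G_n|_{\alpha'}(\beta)$.

We have found $2^{(1-\kappa)n-O(n^{2/3})}$ distinct subfunctions, and they all lie
in $\G(C)$ by Proposition~\ref{prop:admissible}.
\end{proof}

\begin{theorem}\label{th:compression}
For every $\eps>0$ there is a constant $\gamma$ such that, for all large enough
$n$, some function $G$ of $n$ variables has $\SDD(G)\le n^\gamma$ and
$\SDD_c(G)\ge2^{(1-\eps)n}$.
\end{theorem}
\begin{proof}
Choose $q$ so that $\kappa<\eps$, and apply Lemma~\ref{lemma:sdd} and
Lemma~\ref{lemma:csdd} to $G=G_n$.
\end{proof}

\section{Discussion}\label{sect:disc}

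Each inclusion in $\OBDD\subseteq\SDD_c\subseteq\SDD$ admits a blowup to size
$2^{(1-\eps)n}$. For the first inclusion this happens at linear size and at the
least fanin for which it is possible.

Bova \cite[Section~4]{Bova16} also left open whether compressed SDDs support
conditioning, of unboundedly many variables, in polynomial size. Over a fixed vtree
they do not \cite{VD15}. Our second separation gives a negative answer over
arbitrary vtrees, already for one variable.

\begin{corollary}\label{cor:conditioning}
There is no polynomial $P$ such that $\SDD_c(\psi|_{y=0})\le P(\SDD_c(\psi))$ for
all functions $\psi$ and variables $y$.
\end{corollary}
\begin{proof}
Take $q=8$, so that $\kappa<1$. The SDD of Lemma~\ref{lemma:sdd} is a single
decision whose primes are at most $W=n^{O(1)}$ OBDDs. Let
$j=\lceil\log\log W\rceil+1$. There are $2^{2^j-1}\ge W$ functions of $j$ fresh
variables with a prescribed value at the all-zero assignment. We can thus replace
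the subs by OBDDs for pairwise distinct functions of these variables, each taking
the old constant value at zero. The result is a compressed SDD of polynomial size
whose function becomes $G_n$ when the fresh variables are set to $0$.

If $P$ existed, we would have $P(s)+2\le(s+2)^a$ for some constant $a$ and all $s\ge0$.
Conditioning $j$ times would give
$\log\SDD_c(G_n)=O(a^j\log n)=(\log n)^{O(1)}$, contradicting
Lemma~\ref{lemma:csdd}.
\end{proof}

\paragraph{Questions.} By Proposition~\ref{prop:linear}, the constant $\gamma$ in
Theorem~\ref{th:main} must be $\Omega(1/\eps)$, whereas our construction gives a
constant exponential in a power of $1/\eps$. What is the true dependence?

For fanin $3$, the simulation in Proposition~\ref{prop:three} is subexponential. We
do not know whether it can be made quasipolynomial.

The function in Theorem~\ref{th:compression} has randomly chosen parameters, and its
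SDD size is a polynomial of large degree. It would be interesting to have an
explicit example, or one with SDDs of linear size. Bova's original candidate for
this separation was the hidden weighted bit function, and our argument does not
determine its compressed SDD size.

\end{document}
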